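# An Atiyah–Segal theorem for virtually special groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every torsion-free virtually compact special group $\Gamma$, we prove that deformation $K$-theory agrees with the complex $K$-theory of $B\Gamma$ up to a bounded power of the Bott element. This applies to all closed hyperbolic 3-manifolds, and it proves a conjecture of Ramras for orientable flat manifolds. For hyperbolic groups with a quasiconvex hierarchy over free groups, we determine deformation $K$-theory and the stable moduli space of unitary representations exactly. The main tool is an excision theorem with an explicit error term.

## 1. Introduction

All representations are finite-dimensional unitary representations of finitely generated groups. Carlsson's *deformation $K$-theory* $K^{\rm def}(\Gamma)$ is the connective spectrum obtained by group completing $\coprod_n \operatorname{Hom}(\Gamma,U(n))_{hU(n)}$. It is a commutative $ku$-algebra, so the Bott element $\beta\in\pi_2ku$ acts on it. The ring $K_0^{\rm def}(\Gamma)$ is the Grothendieck ring of representations up to deformation. Forming associated bundles gives the *topological Atiyah–Segal map* [R5]
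$$\alpha:K^{\rm def}(\Gamma)\to ku^{B\Gamma},\qquad \alpha_i:K_i^{\rm def}(\Gamma)\to K^{-i}(B\Gamma)\quad(i\ge0).$$

The *stable moduli space* $\mathcal M(\Gamma)$ is the part of virtual dimension zero in the group completion of $\coprod_n\operatorname{Hom}(\Gamma,U(n))/U(n)$. It is weakly equivalent to a product of Eilenberg–MacLane spaces. For surface groups it is $\operatorname{Hom}(\Gamma,U)/U$, and Remark 4.1 gives a similar description for all groups studied here. Lawson [L2] established the exact sequence
$$\cdots\to K^{\rm def}_{i-2}(\Gamma)\xrightarrow{\ \beta\ }K_i^{\rm def}(\Gamma)\to\pi_i(\mathbb Z\times\mathcal M(\Gamma))\to K^{\rm def}_{i-3}(\Gamma)\to\cdots.\tag{1}$$

The basic question is for which infinite groups the representation spaces compute the $K$-theory of $B\Gamma$.

### Previous results

- Lawson computed $K^{\rm def}$ for free groups and proved a formula for direct products [L1, L2]. Ramras proved excision for free products [R1].
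- Using Yang–Mills theory, Ramras proved that $\alpha_i$ is an isomorphism for aspherical surfaces and $i\ge1$. He proved excision for connected sums of surfaces, computed their stable moduli spaces, and treated their products [R2, R3, R5]. He observed an analogy with the Quillen–Lichtenbaum conjecture.
- If $\Gamma$ is virtually $\mathbb Z^d$, then $\beta:K_i^{\rm def}\to K_{i+2}^{\rm def}$ is bijective for $i>d-2$ [R4, Theorem 1.1]. Ramras conjectured that for flat manifolds these groups agree with topological $K$-theory [R4, Conjecture 1.2].
- There is no such comparison for the integral Heisenberg group [L2]. In general, rational cohomology in high degrees obstructs surjectivity of $\alpha$ in low degrees [BR].

Atiyah–Segal theorems for *approximate* representations were recently proved for large classes of groups by Willett, Dadarlat–Glebe and Weinberger–Wu–Yu; see [Wil] and [Bu]. These do not determine $K^{\rm def}$: for example, they hold for the Heisenberg group. To my knowledge, the comparison for actual representations was not known for any closed hyperbolic manifold of dimension at least three.

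### New results

Call $H\le G$ a *virtual retract* if some finite-index subgroup $G_0\le G$ retracts onto $G_0\cap H$. Let $\mathcal V$ be the class of groups having a finite-index subgroup that is a virtual retract of a right-angled Artin group $A_\Lambda$, with $\Lambda$ a finite graph. By Haglund–Wise [HW], $\mathcal V$ contains every virtually compact special group.

**Theorem A.** *Let $\Gamma\in\mathcal V$ be torsion-free. There is an $m$ such that $\beta^m$ annihilates the kernel and cokernel of $\alpha_*$. Hence*
$$K^{\rm def}(\Gamma)[\beta^{-1}]\simeq KU^{B\Gamma},$$
*and $\alpha_i$ is split surjective for all $i\ge4m$.*

This is the analogue of Thomason's theorem on Bott-inverted algebraic $K$-theory [T]. By [A, BHW, W1, W2], it applies to:

- fundamental groups of finite-volume hyperbolic 3-manifolds;
- fundamental groups of closed arithmetic hyperbolic manifolds of simplest type, in every dimension;
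- torsion-free cubulated hyperbolic groups, including torsion-free $C'(1/6)$ groups;
- limit groups.

**Corollary 1.1.** *Let $\Gamma$ be the fundamental group of a closed flat $d$-manifold, or a right-angled Artin group of dimension $d\geq 1$. Then $\alpha_i$ is an isomorphism for $i>d-2$. In the second case, $\operatorname{Hom}(\Gamma,U)/U\simeq\operatorname{Sym}^\infty(B\Gamma)$.*

For orientable flat manifolds this is Ramras's conjecture. For nonorientable ones his conjectured range is larger.

A hyperbolic group has a *free hierarchy* if it can be reduced to trivial groups by finitely many successive splittings, as amalgams or HNN extensions, over quasiconvex free subgroups. Examples include closed hyperbolic surface groups, hyperbolic limit groups [Sel], and one-relator groups with negative immersions [Li].

**Theorem B.** *Let $\Gamma$ be a hyperbolic group with a free hierarchy. Then $\alpha_i$ is bijective for $i\ge1$ and injective for $i=0$. Rank and first Chern class give $K_0^{\rm def}(\Gamma)\cong\mathbb Z\oplus\operatorname{Tors}H^2(\Gamma;\mathbb Z)$, and there is a weak equivalence*
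$$\mathcal M(\Gamma)\simeq \operatorname{Hom}(\Gamma,S^1)\times(\mathbb{CP}^\infty)^{b_2(\Gamma)}.$$
*If $\Gamma$ is torsion-free and only virtually has a free hierarchy, then $\pi_i\mathcal M(\Gamma)\otimes\mathbb Q\cong H^i(\Gamma;\mathbb Q)$ for all $i\ge1$.*

For hyperbolic surfaces this recovers the main theorem of [R3] without Yang–Mills theory. The last assertion covers torsion-free $C'(1/6)$ groups, since they are virtually special with free hyperplane stabilizers [A, W1].

Both theorems rest on an excision theorem. A *$q$-family* of representations of $H$ is a continuous map $\Delta^q\to\operatorname{Hom}(H,U(n))$. Let $R_q(H)$ be the Grothendieck ring of $q$-families up to continuous isomorphism. These form a simplicial ring with $\pi_0R_\bullet(H)=K_0^{\rm def}(H)$.

**Theorem C.** *Let $G$ be the fundamental group of a finite connected graph of groups whose vertex and edge groups are virtual retracts of $G$. Orient the edges, let $\partial$ denote the difference of the two restriction maps, and put*
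$$Q_\bullet=\operatorname{coker}\Big(\partial:\bigoplus_vR_\bullet(G_v)\to\bigoplus_eR_\bullet(G_e)\Big).$$
*There is a cofibre sequence of $ku$-modules*
$$K^{\rm def}(G)\to\operatorname{fib}\Big(\bigoplus_vK^{\rm def}(G_v)\xrightarrow{\ \partial\ }\bigoplus_eK^{\rm def}(G_e)\Big)\to\Sigma^{-1}HQ_\bullet,$$
*where $HQ_\bullet$ is the $H\mathbb Z$-module associated with $Q_\bullet$. In particular, $\beta$ acts as zero on the last term.*

I do not prove that $\ker\alpha_i$ vanishes for large $i$ for every group in Theorem A. Section 8 shows that $\ker\alpha_0$ is infinitely generated for closed orientable hyperbolic 3-manifolds.

Several ideas have precedents. Families over simplices are used in semi-topological $K$-theory [FW], and retractions are used in Cuntz's work on amalgamated free products [C]. The Euler class argument in Section 5 follows a familiar pattern from completion theorems.

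## 2. Preliminaries

We use homotopy limits and colimits throughout, and write $|-|$ for geometric realization. Group completion $(-)^{\rm gp}$ is a symmetric monoidal left adjoint [GGN], so tensor products of representations induce all the module structures below.

Call a $ku$-module *small* if a single power of $\beta$ annihilates all its homotopy groups. Small modules are closed under shifts, extensions and retracts, and $H\mathbb Z$-modules are small.

Let $E(\Gamma)$ be the cofibre of $\alpha$. A torsion-free group in $\mathcal V$ has finite cohomological dimension, by Serre's theorem on finite extensions. Thus $ku^{B\Gamma}$ differs from its connective cover $\tau_{\ge0}KU^{B\Gamma}$ by a small module. The first assertion of Theorem A therefore says that $E(\Gamma)$ is small.

Let $\mathcal C$ be a unital $C^*$-category with direct sums in which projections split. Let $M(\mathcal C)$ be the classifying space of its groupoid of unitaries, with *discrete* objects and the *norm topology* on morphisms. Put
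$$k(\mathcal C)=M(\mathcal C)^{\rm gp},\qquad K(\mathcal C)=k(\mathcal C)[\beta^{-1}].$$
This is topological $K$-theory. By Bott periodicity, $k(\mathcal C)=\tau_{\ge0}K(\mathcal C)$.

The $q$-families of representations of $H$, with continuous families of intertwiners, form such a category $\mathcal R_q(H)$. Projections split because vector bundles over $\Delta^q$ are trivial. Write $M_q(H)$ and $k_q(H)$ for the associated space and spectrum, so that $\pi_0k_q(H)=R_q(H)$.

If $H$ is a virtual retract of $G$, then it is a virtual retract of every intermediate subgroup. Its finite-index subgroups are also virtual retracts of $G$. Both facts follow by restricting the retraction.

**Lemma 2.1.** *If $H$ is a virtual retract of $G$, every $q$-family $\tau$ for $H$ is a summand of the restriction of a $q$-family for $G$.*

*Proof.* Let $r:G_0\to H_0=G_0\cap H$ be a retraction. The restriction to $H$ of $\operatorname{Ind}_{G_0}^Gr^*(\tau|_{H_0})$ has the summand $\operatorname{Ind}_{H_0}^H(\tau|_{H_0})=\tau\otimes\mathbb C[H/H_0]$, which contains $\tau$. ∎

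## 3. Proof of Theorem C

Let $P_q$ be the homotopy equalizer of the restriction maps
$$s,t:\ \prod_vM_q(G_v)\rightrightarrows\prod_eM_q(G_e).$$

**Lemma 3.1.** *For any finite connected graph of groups, the natural maps*
$$\coprod_n\operatorname{Hom}(G,U(n))_{hU(n)}\to|M_\bullet(G)|\to|P_\bullet|$$
*are equivalences. Hence $K^{\rm def}(G)\simeq|k_\bullet(G)|\simeq|P_\bullet^{\rm gp}|$ as $ku$-modules.*

*Proof.* It suffices to treat the composite, because the first map is the case of a one-point graph.

Define a discrete groupoid $\mathcal P_{q,p}$ as follows. An object consists of $q$-families $\rho_v$ of a common rank $n$ and continuous maps $u_e:\Delta^q\times\Delta^p\to U(n)$. We require $u_e(x,y)$ to intertwine the two restrictions to $G_e$ of the representations $\rho_v(x)$. A morphism consists of continuous maps $g_v:\Delta^q\times\Delta^p\to U(n)$ that intertwine the vertex representations and carry one set of maps $u_e$ to the other.

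For fixed $q$, realizing the nerve in the $p$-direction gives
$$\coprod_{[\rho]}\operatorname{Iso}(s\rho,t\rho)_{h\operatorname{Aut}(\rho)}\simeq P_q,$$
where $\rho$ runs over isomorphism classes of tuples $(\rho_v)$, and all isomorphisms are unitary.

Now fix $p$ and a nerve degree $j$. The simplicial set $q\mapsto N_j\mathcal P_{q,p}$ is the singular complex of a space. A point of this space consists of $j+1$ tuples of representations together with maps $\Delta^p\to U(n)$, subject to conditions imposed pointwise on $\Delta^p$. Contracting $\Delta^p$ deformation retracts this space onto the one for $p=0$. Therefore $|P_\bullet|\simeq|N\mathcal P_{\bullet,0}|$.

Normalizing $u_e=1$ along a maximal tree shows that $\mathcal P_{q,0}$ is equivalent to the discrete groupoid of $q$-families for $G$. These groupoids realize to $\coprod_n\operatorname{Hom}(G,U(n))_{hU(n)}$. All the maps respect sums and tensor products, and group completion commutes with realization. ∎

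We next group complete $P_q$, using the following standard fact [B+, §5]. Let $x$ be a point of an $E_\infty$-monoid $P$, and suppose the cyclic permutation of $x\oplus x\oplus x$ is homotopic to the identity. Then for every $P$-module $X$, the localization $X[x^{-1}]$ is the telescope of the action of $x$.

This hypothesis holds for every $x\in P_q$. Indeed, the permutation action on $x^{\oplus3}=x\otimes\mathbb C^3$ extends to the connected group $U(3)$. Thus inverting finitely many points of $P_q$, or equivalently their sum, commutes with finite limits of $P_q$-modules. Passing to a filtered colimit, the same holds for inverting all of $\pi_0P_q$.

By Lemma 2.1, inverting $\pi_0P_q$ makes both $\prod_vM_q(G_v)$ and $\prod_eM_q(G_e)$ grouplike. It therefore group completes them. Hence
$$P_q^{\rm gp}\simeq\tau_{\ge0}\Phi_q,\qquad \Phi_q=\operatorname{fib}\Big(\bigoplus_vk_q(G_v)\xrightarrow{\ \partial\ }\bigoplus_ek_q(G_e)\Big).$$

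The only possibly nonzero negative homotopy group of $\Phi_q$ is $\pi_{-1}\Phi_q=Q_q$. We obtain cofibre sequences, natural in $q$,
$$P_q^{\rm gp}\to\Phi_q\to\Sigma^{-1}HQ_q.$$
On a diagram of $ku$-modules concentrated in a single degree, $ku$ acts through $H\mathbb Z$. Realizing and applying Lemma 3.1 proves Theorem C. ∎

The space $BG$ is the homotopy colimit of the graph of spaces $BG_v$, $BG_e$. Since $\alpha$ is natural for homomorphisms and conjugations, Theorem C gives a cofibre sequence
$$\Sigma^{-1}HQ_\bullet\to E(G)\to\operatorname{fib}\Big(\bigoplus_vE(G_v)\to\bigoplus_eE(G_e)\Big).\tag{2}$$

## 4. A nilpotence theorem

The spaces $\operatorname{Hom}(A_\Lambda,U(n))$ are path connected. To see this, fix a branch of the logarithm on the unit circle and replace the image $u$ of each generator by $\exp(t\log u)$, for $0\le t\le1$. This preserves commutation relations.

Every $\Gamma\in\mathcal V$ has a finite-index normal subgroup $N$ that is a retract of a finite-index subgroup of some $A_\Lambda$. We may choose $N$ inside any prescribed finite-index subgroup.

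**Remark 4.1.** Put $\psi=\mathbb C[\Gamma/N]$. By Lemma 2.1, every representation of $\Gamma$ is a summand of $\operatorname{Ind}_N^\Gamma(\sigma|_N)$ for some representation $\sigma$ of $A_\Lambda$. This induced representation deforms to a multiple of $\psi$. The telescope description of localization therefore gives a weak equivalence
$$\mathcal M(\Gamma)\simeq\operatorname*{colim}_j\operatorname{Hom}(\Gamma,U(j\dim\psi))/U(j\dim\psi),$$
with maps given by adding $\psi$. If $\Gamma$ is itself a virtual retract of $A_\Lambda$, the same argument works with $\psi=1$ and gives $\operatorname{Hom}(\Gamma,U)/U$.

We need two facts about the representation ring $R(F)$ of a finite group. Write $I(F)$ for its augmentation ideal.

**(P1)** Every prime ideal of $R(F)$ has the form $\{x:\chi_x(g)\in\mathfrak P\}$. Here $\mathfrak P$ is a prime of the algebraic integers, of residue characteristic $p\ge0$, and $g\in F$ is $p$-regular. (For $p=0$, every element is $p$-regular.) This follows from lying over and the congruence $\chi(g)\equiv\chi(g_{p'})\pmod{\mathfrak P}$.

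**(P2)** Let $S\le F$ be a Sylow $p$-subgroup, with $S=1$ if $p=0$. The dimension of $\mathbb C[F/S]$ is not in $\mathfrak P$, and its character vanishes on every nontrivial $p$-regular element.

**Proposition 4.2.** *Let $\Gamma\in\mathcal V$ be torsion-free, and let $F$ be a finite quotient. Every element of $I(F)$ is nilpotent in $K_0^{\rm def}(\Gamma)$.*

*Proof.* Enlarging $F$, we may assume $F=\Gamma/N$ with $N\le A_\Lambda$ as above.

Right-angled Artin groups are good in Serre's sense, by a theorem of Lorensen. Goodness passes to retracts and to commensurable groups; see [Sc] and [Se, I.2.6]. Thus $\Gamma$ and its profinite completion $\widehat\Gamma$ have the same cohomology with finite coefficients. It follows that $\widehat\Gamma$ has finite cohomological dimension, so it is torsion-free. By compactness, there is a finite-index normal subgroup $N_1\le N$ of $\Gamma$ such that
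$$\gamma^k\notin N_1\quad\text{whenever }\gamma\in\Gamma\text{ has order }k>1\text{ in }F.\tag{3}$$
Using the retraction onto $N$, choose a finite quotient $\bar A$ of $A_\Lambda$ with $\ker(N\to\bar A)\subset N_1$. Then choose a finite quotient $\bar\Gamma$ of $\Gamma$ whose kernel lies in $\ker(N\to\bar A)$.

Let $\mathfrak p$ be a prime ideal of $K_0^{\rm def}(\Gamma)$. By (P1), its preimage in $R(\bar\Gamma)$ is given by a prime $\mathfrak P$ and an element $\gamma\in\Gamma$ whose image in $\bar\Gamma$ is $p$-regular. We claim that $\gamma\in N$. This implies that $\mathfrak p$ contains the image of $I(F)$, which proves the proposition since $\mathfrak p$ is arbitrary.

Suppose instead that $\gamma$ has order $k>1$ in $F$. By (3), the image of $\gamma^k$ in $\bar A$ is nontrivial, and it is $p$-regular. By (P2), there is a representation $\pi$ of $\bar A$, of dimension $d\notin\mathfrak P$, with $\chi_\pi(\gamma^k)=0$.

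Tensor induction is the continuous map
$$\operatorname{Ten}:\operatorname{Hom}(N,U(d))\to\operatorname{Hom}(\Gamma,U(d^{|F|}))$$
defined by the embedding of $\Gamma$ in $N\wr\Sigma_{|F|}$. Its character is
$$\chi_{\operatorname{Ten}\rho}(\gamma)=\prod_h\chi_\rho(h^{-1}\gamma^kh),$$
where $h$ runs over representatives of the $\gamma$-orbits in $\Gamma/N$, one of which is $1$.

Both $\operatorname{Ten}(\pi|_N)$ and $\operatorname{Ten}(1^{\oplus d})$ factor through $\bar\Gamma$. Their characters at $\gamma$ are $0$ and $d^{|F|/k}$, so their difference is not in $\mathfrak p$. But $\pi$ deforms to $1^{\oplus d}$ as a representation of $A_\Lambda$. The difference is therefore zero in $K_0^{\rm def}(\Gamma)$, a contradiction. ∎

## 5. Proof of Theorem A

**Step 1: subgroups of right-angled Artin groups.** Let $G$ have finite index in $A_\Lambda$. We show that $E(G)$ is small by induction on the number of vertices of $\Lambda$, starting from $E(1)=0$.

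For a vertex $v$, the group $A_\Lambda$ is an HNN extension of the retract $A_{\Lambda-v}$ over the retract $A_{\operatorname{lk}v}$. The group $G$ acts on the Bass–Serre tree with finite quotient. Its stabilizers have finite index in conjugates of these two retracts. They are therefore virtual retracts of $G$, and the induction hypothesis applies to them. By (2), $E(G)$ is small.

By naturality, $E(N)$ is small for every retract $N$ of $G$.

**Step 2: an equivariant theory.** Now let $\Gamma\in\mathcal V$ be torsion-free. Choose $N$ as in Section 4 and put $F=\Gamma/N$. We argue by induction on $|F|$, the case $F=1$ being Step 1.

For a finite $F$-CW complex $Z$, consider the category whose objects are $q$-families for $\Gamma$. A morphism $\rho\to\rho'$ is a continuous matrix-valued function $f$ on $Z\times\Delta^q$ satisfying
$$f(\gamma z,x)\rho_x(\gamma)=\rho'_x(\gamma)f(z,x).$$
Let $\mathcal C_q(Z)$ be its idempotent completion. Then $K(\mathcal C_q(Z))$ is a module over the equivariant $K$-theory spectrum of $Z$, naturally in $q$ and $Z$. We record two properties.

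(a) For $H\le F$ with preimage $\Gamma_H\le\Gamma$, we have $\mathcal C_q(F/H)\simeq\mathcal R_q(\Gamma_H)$. Evaluation at the identity coset is fully faithful, and it is essentially surjective by Lemma 2.1.

(b) The functor $Z\mapsto K(\mathcal C_q(Z))$ is homotopy invariant, satisfies Mayer–Vietoris, and has Thom isomorphisms for complex representations of $F$.

To prove (b), fix a family $\rho$. Let $B_\rho$ be the $C^*$-algebra of continuous $N$-endomorphisms of $\rho$, on which $F$ acts by conjugation. For representations $U,U'$ of $F$, the morphisms $\rho\otimes U\to\rho\otimes U'$ in $\mathcal C_q(Z)$ form the space
$$\big(C(Z)\otimes B_\rho\otimes\operatorname{Hom}(U,U')\big)^F.$$
Hence the summands of the objects $\rho\otimes U$ form a category equivalent to that of equivariant finitely generated projective $C(Z)\otimes B_\rho$-modules. As $\rho$ varies, these subcategories form a directed system exhausting $\mathcal C_q(Z)$. So $K(\mathcal C_q(Z))$ is a filtered colimit of the spectra $K^F(C(Z)\otimes B_\rho)$, compatibly with tensoring by equivariant bundles. Property (b) now follows from the same properties of equivariant operator $K$-theory [Bl, §§11, 20].

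Put $Z_{h\Gamma}=E\Gamma\times_\Gamma Z$. Associated bundles give a map
$$K(\mathcal C_q(Z))\to KU^{Z_{h\Gamma}\times\Delta^q}$$
compatible with tensor products. Let $D_q(Z)$ be its fibre. The target has the properties in (b), so $D_q$ has them too.

**Step 3: truncation.** For a simplicial $KU$-module $X_\bullet$, put $T(X_\bullet)=|\tau_{\ge0}X_\bullet|$. If $X'\to X\to X''$ is a fibre sequence, then the map
$$\tau_{\ge0}X'_q\to\operatorname{fib}(\tau_{\ge0}X_q\to\tau_{\ge0}X''_q)$$
has cofibre concentrated in degree $-1$. These cofibres realize to an $H\mathbb Z$-module. Thus $T$ preserves fibre sequences up to a small error.

By (a) and Lemma 3.1, $TD_\bullet(F/H)$ is small if and only if $E(\Gamma_H)$ is small. By the induction hypothesis, this holds for all proper subgroups $H<F$. Induction over cells, using (b), shows that $TD_\bullet(Z)$ is small whenever $Z^F=\varnothing$.

**Step 4: the Euler class.** Let $V$ be the reduced regular representation of $F\ne1$. Its unit sphere $S(V)$ has no fixed point, and its Euler class $e=\sum_j(-1)^j[\wedge^jV]$ lies in $I(F)$. The Thom isomorphism gives a fibre sequence
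$$D_\bullet(\mathrm{pt})\xrightarrow{\ e\ }D_\bullet(\mathrm{pt})\to D_\bullet(S(V)).$$
By Step 3, the kernel of $e$ on $\Pi=\pi_*TD_\bullet(\mathrm{pt})$ is annihilated by some $\beta^j$.

Now $\Pi$ is a module over $K_0^{\rm def}(\Gamma)$, where $e^n=0$ for some $n$ by Proposition 4.2. If $e^lx=0$ with $l\geq1$, then $e^{l-1}\beta^jx=0$. Iterating gives $\beta^{jn}\Pi=0$. Hence $E(\Gamma)$ is small.

Finally, let $\beta^m$ annihilate the kernel and cokernel of $\alpha_*$. Then $\alpha_i$ is onto for $i\ge2m$. For $i\ge4m$, it maps $\beta^mK^{\rm def}_{i-2m}(\Gamma)$ isomorphically onto $K^{-i}(B\Gamma)$, which gives the splitting. ∎

*Proof of Corollary 1.1.* By Theorem A, the assertion about $\alpha$ follows once $\beta:K_i^{\rm def}\to K_{i+2}^{\rm def}$ is bijective for $i>d-2$. For flat manifolds this is [R4, Theorem 1.1].

For right-angled Artin groups, apply Theorem C to
$$A_\Lambda=A_{\Lambda-v}*_{A_{\operatorname{lk}v}}(A_{\operatorname{lk}v}\times\mathbb Z).$$
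Here $\partial$ is split surjective, so $Q_\bullet=0$. Lawson's formula $K^{\rm def}(H\times\mathbb Z)\simeq K^{\rm def}(H)\vee\Sigma K^{\rm def}(H)$ [L1] gives, by induction,
$$K^{\rm def}(A_\Lambda)\simeq\bigvee_\sigma\Sigma^{|\sigma|}ku,$$
where $\sigma$ runs over all cliques, including the empty one. This proves the required periodicity. By (1), it also gives $\pi_i\mathcal M(A_\Lambda)\cong\widetilde H_i(BA_\Lambda;\mathbb Z)$. Remark 4.1 and the Dold–Thom theorem finish the proof. ∎

## 6. Extending representations from free subgroups

To prove Theorem B we must compute $Q_\bullet$. We use these facts about a hyperbolic virtually compact special group.

- Quasiconvex subgroups are separable virtual retracts, and are themselves virtually compact special [HW, §7].
- Double cosets of quasiconvex subgroups are separable [M].

Let $A$ be a torsion-free group of this kind. Let $C=C_1,\dots,C_s$ be a malnormal family of quasiconvex free subgroups. This means that $C_i\cap aC_ja^{-1}=1$ unless $i=j$ and $a\in C_i$.

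Choose a finite simplicial complex $X$ with $\pi_1X=A$, containing disjoint $\pi_1$-injective graphs $Y=Y_1,\dots,Y_s$ that represent these subgroups. An *elevation* is a component of the preimage of some $Y_j$ in a cover of $X$. Fix the elevation $\widetilde Y\subset\widetilde X$ with stabilizer $C$.

For any group $H$, let $R'_q(H)\subset R_q(H)$ be the ideal of elements with dimension zero and trivial determinant.

**Proposition 6.1.** *Let $Y'\to Y$ be a connected finite cover of sufficiently large girth, and put $C'=\pi_1Y'$. For every $q$ and every $x\in R'_q(C')$, some element of $R_q(A)$ restricts to $\operatorname{Ind}_{C'}^Cx$ on $C$ and to zero on each $C_j$ with $j>1$.*

We will bend flat bundles along two distant walls and take an alternating sum. We first construct the walls.

**Lemma 6.2.** *For each edge $e$ of $\widetilde Y$, there is a closed bicollared subpolyhedron $W_e\subset\widetilde X$ meeting $\widetilde Y$ transversally in exactly one point $m_e$, interior to $e$. It is invariant and cocompact under a quasiconvex subgroup $L_e\le A$ with $L_e\cap C=1$.*

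*Proof.* Represent a finite-index subgroup of $A$ by a compact directly special cube complex. Represent its intersection with $C$ by a local isometry from a compact complex $Z$. Canonical completion gives a finite cover $S\supset Z$ and a retraction $S\to Z$ that maps each cube onto a cube by a coordinate projection; see [HW, §§6–7] and [Sh, §3]. Let $r:A_0\to C_0=A_0\cap C$ be the induced retraction of groups.

We claim that every finitely generated subgroup of $\ker r$ lies in a subgroup of $\ker r$ that is quasiconvex in $A$. The lifted map $\widetilde S/\ker r\to\widetilde Z$ is proper. The preimage of a finite convex subcomplex is therefore compact. It is also locally convex, because the map is a coordinate projection on each cube. These preimages exhaust $\widetilde S/\ker r$, and the fundamental groups of their components are quasiconvex. This proves the claim.

Since graphs are aspherical, $r$ is induced by a piecewise linear retraction $\widetilde X/A_0\to\widetilde Y/C_0$. Lift it to a retraction $\widetilde r:\widetilde X\to\widetilde Y$. For a generic point $m_e\in e$, the set $\widetilde r^{-1}(m_e)$ is bicollared and cocompact under $\ker r$. The stabilizer in $\ker r$ of its component through $m_e$ is finitely generated, so it lies in a quasiconvex subgroup $L_e\le\ker r$. Let $W_e$ be the union of the $L_e$-translates of this component. ∎

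Choose these data $C$-equivariantly.

**Lemma 6.3.** *There is an $R$ with the following property. Let $Y'\to Y$ be a connected finite cover of girth at least $R$, and let $e,e'$ be edges of $Y'$ at distance at least $R$. Then $Y'$ is an elevation in a finite cover $X'\to X$ containing disjoint compact bicollared sets $W,W'$ such that:*

1. *$W$ and $W'$ each meet $Y'$ in one transverse point, on $e$ and $e'$ respectively;*
2. *no other elevation meets both $W$ and $W'$;*
3. *every $q$-family of flat bundles on $Y'$, extended trivially over $W$ and $W'$, is a summand of the restriction of a $q$-family on $X'$.*

*Proof.* The elevations in the hyperbolic space $\widetilde X$ are uniformly quasi-isometrically embedded. By malnormality, for each $c$, the $c$-neighbourhoods of two distinct elevations intersect in a set of uniformly bounded diameter.

Likewise, $W_e$ and $\widetilde Y$ are quasiconvex and have bounded coarse intersection, since $L_e\cap C=1$. There are finitely many $C$-orbits of edges. So the Gromov products $(w\cdot y)_{m_e}$, for $w\in W_e$ and $y\in\widetilde Y$, have a uniform bound $\kappa$.

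Lift $e,e'$ to $\widetilde Y$. By residual finiteness, choose finite-index subgroups $L\le L_e$ and $L'\le L_{e'}$ whose nontrivial elements move $m_e$ and $m_{e'}$, respectively, by at least $R$. Let $D=C'*L*L'$ be the abstract free product. Form a space $\mathcal T$ from
$$(D\times_{C'}\widetilde Y)\ \sqcup\ (D\times_LW_e)\ \sqcup\ (D\times_{L'}W_{e'})$$
by identifying the two copies of $(d,m_e)$, and the two copies of $(d,m_{e'})$, for all $d\in D$. The incidence graph of its pieces is the Bass–Serre tree of $D$. There is a natural equivariant map $\mathcal T\to\widetilde X$.

Two points in different pieces determine a shortest chain of gluing points, and hence a broken geodesic in $\widetilde X$. Its Gromov products at the breaks are at most $\kappa$. Its interior segments are longer than a quantity that tends to infinity with $R$. For large $R$, the local-to-global principle in hyperbolic spaces shows that it is a quasigeodesic, with constants independent of $R$ and of all choices.

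Together with $W_e\cap\widetilde Y=\{m_e\}$, this shows that $\mathcal T\to\widetilde X$ is injective with quasiconvex image. So $D$ embeds in $A$ as a quasiconvex subgroup.

Suppose an elevation $\Sigma\subset\widetilde X$ meets both $DW_e$ and $DW_{e'}$. The broken geodesic between two such intersection points contains two consecutive gluing points on a translate $d\widetilde Y$. These points are far apart, and by quasiconvexity both are uniformly close to $\Sigma$. For large $R$, this forces $\Sigma=d\widetilde Y$.

Thus properties 1 and 2 hold in $\widetilde X/D$, with $W=W_e/L$ and $W'=W_{e'}/L'$. Only finitely many elevations meet the compact set $W\cup W'$. By separability of $D$ and of the double cosets $DaC_j$, there is an intermediate finite cover $X'$ in which a neighbourhood of $Y'\cup W\cup W'$ embeds and these elevations remain distinct. Properties 1 and 2 then hold in $X'$.

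For property 3, extend the holonomy from $C'$ to $D$ by letting $L$ and $L'$ act trivially. Then apply Lemma 2.1 to $D\le\pi_1X'$. ∎

*Proof of Proposition 6.1.* Let $\mathcal I\subset R_q(C)$ be the subgroup of elements that extend to $R_q(A)$ with zero restriction to every other $C_j$. Let
$$f:R_q(C')\to R_q(C)/\mathcal I$$
be given by induction. We must show that $f$ vanishes on $R'_q(C')$.

Put $\mathbf G=C(\Delta^q,U(n))$ and orient the edges of $Y'$. A family of rank $n$ is described by an edge labelling $\tau$ with values in $\mathbf G$, up to gauge transformations at the vertices. Write $\tau^{e,g}$ for the result of replacing the label $\tau_e$ by $g\tau_e$.

*Claim: $f(\tau^{e,g})-f(\tau)$ does not depend on the label of any edge $e'$ at distance at least $R$ from $e$.*

Take $X',W,W'$ from Lemma 6.3. Let $\sigma_{00}$ be a family on $X'$ whose restriction contains the trivial extension of $\tau$ as a summand. This summand is trivial over $W$, so any element of $\mathbf G$ defines a flat automorphism of it there. Extend this automorphism by the identity on the complementary summand. Cutting along $W$ and regluing by such automorphisms changes the label of $e$ arbitrarily. The same applies to $W'$ and $e'$.

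Let $\sigma_{10},\sigma_{01},\sigma_{11}$ result from regluing along $W$, along $W'$, and along both. The class
$$\sigma_{11}-\sigma_{10}-\sigma_{01}+\sigma_{00}$$
restricts to zero on any elevation that misses $W$ or $W'$, hence on every elevation except $Y'$. On $Y'$ the complementary summands cancel, leaving the alternating sum of the four labellings. Pushing forward to $X$ shows that $f$ vanishes on this alternating sum. This proves the claim.

Assume the girth is so large that the edges within distance $R$ of any edge $e$ form a tree. A gauge transformation equal to $1$ at the terminal vertex of $e$ makes $\tau$ trivial on this tree. By the claim,
$$h_e(g):=f(\tau^{e,g})-f(\tau)$$
is independent of $\tau$. Therefore $h_e$ is a homomorphism on $\mathbf G$, and
$$f(\tau)=nf(1)+\sum_eh_e(\tau_e).\tag{4}$$

The group $C(\Delta^q,SU(n))$ is perfect. Indeed, for suitable $a_1,\dots,a_l\in SU(n)$, the map $(x_i)\mapsto\prod_i[a_i,x_i]$ is a submersion at the identity, so it has a local section. Thus the commutator subgroup of $C(\Delta^q,SU(n))$ is open, and this group is connected.

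It follows from (4) that $f(\tau)=f(\det\tau)+(n-1)f(1)$. The case $n=1$ of (4) shows that $\lambda\mapsto f(\lambda)-f(1)$ is a homomorphism on families of characters. Hence $f$ factors through dimension and determinant. ∎

## 7. Proof of Theorem B

A hyperbolic group with a free hierarchy is torsion-free and has a finite classifying space of dimension at most two. It is virtually compact special by Wise's quasiconvex hierarchy theorem [W2, Theorem 13.3].

Let $G$ be such a group, and consider a one-edge splitting over a quasiconvex free subgroup $C$. The vertex groups are quasiconvex, so Theorem C applies.

**Lemma 7.1.** *For this splitting, $\pi_iQ_\bullet=0$ for $i\ge2$.*

*Proof.* Represent the splitting by a graph of spaces whose edge space is a graph $Y$. We first show that
$$\operatorname{Ind}_{C'}^CR'_q(C')\subset\operatorname{im}\partial\tag{5}$$
whenever the cover of $Y$ corresponding to $C'$ is finite and has sufficiently large girth.

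Since $C$ is separable and quasiconvex, it is malnormal in a finite-index subgroup $G_1\supset C$ [HrW, Theorem 9.3]. The graph $Y$ lifts homeomorphically to the corresponding cover. Cut that cover along this one lift, and let $A$ be the fundamental group of a resulting component. Then $A$ is quasiconvex, and its one or two boundary subgroups form a malnormal family.

For $x\in R'_q(C')$, Proposition 6.1 gives a virtual family on this component. It restricts to $\operatorname{Ind}_{C'}^Cx$ on one boundary copy of $Y$, and to zero on the other if there is one. Extend it by zero to any other component, cut along the remaining elevations of $Y$, and push forward to the vertex spaces of $G$. Each remaining elevation contributes equally to the two sides of $Y$. So $\partial$ of the result is $\pm\operatorname{Ind}_{C'}^Cx$, proving (5).

Let $Q'_\bullet\subset Q_\bullet$ be the image of $R'_\bullet(C)$. It is a simplicial $R_\bullet(G)$-module. We show next that it is acyclic.

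Free groups are residually $p$ for every prime $p$. So there are normal subgroups $C',C''$ of $C$ that satisfy (5) and have index a power of $2$ and a power of $3$, respectively. Since $C$ is a virtual retract, there is a finite quotient $\bar G$ of $G$ with $\ker(C\to\bar G)\subset C'\cap C''$. Let $\bar C$ be the image of $C$. Let $J\subset R(\bar C)$ be the ideal generated by $\mathbb C[C/C']$ and $\mathbb C[C/C'']$. By (5) and the projection formula,
$$J\cdot R'_q(C)\subset\operatorname{im}\partial.$$

Suppose a prime ideal of $R(\bar C)$, given by $(g,\mathfrak P)$ as in (P1), contains the restriction of $I(\bar G)$. Then $g=1$, by (P2) applied to $\bar G$. Such a prime cannot contain $J$, whose generators have coprime dimensions. Thus the finitely generated $R(\bar G)$-module $\Omega=R(\bar C)/J$ satisfies $I(\bar G)\Omega=\Omega$. Nakayama's lemma gives $a\in1+I(\bar G)$ whose restriction lies in $J$.

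This element annihilates $Q'_q$ for every $q$. By Proposition 4.2, it is a unit in $\pi_0R_\bullet(G)=K_0^{\rm def}(G)$. Hence $\pi_*Q'_\bullet=0$.

Finally, dimension and determinant identify $R_\bullet(H)/R'_\bullet(H)$ with $\mathbb Z\oplus\operatorname{Sing}_\bullet\operatorname{Hom}(H,S^1)$. Surjections of compact abelian Lie groups are fibre bundles, so $\operatorname{Sing}$ preserves their cokernels. Therefore $Q_\bullet/Q'_\bullet$ is the sum of a constant simplicial group and the singular complex of a torus. Its homotopy groups vanish above degree one. ∎

By Lemma 7.1 and (2), if $\pi_iE$ vanishes for $i\ge1$ on the vertex and edge groups, then it does so on $G$. We apply this first to free groups, using trivial edge groups, and then along the hierarchy of $\Gamma$. This gives $\pi_iE(\Gamma)=0$ for $i\ge1$. Hence $\alpha_i$ is bijective for $i\ge1$ and injective for $i=0$.

Since $B\Gamma$ has dimension at most two,
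$$K^0(B\Gamma)\cong\mathbb Z\oplus H^2(\Gamma;\mathbb Z),\qquad K^1(B\Gamma)\cong H^1(\Gamma;\mathbb Z).$$
Flat bundles have torsion first Chern class, and every torsion class comes from a flat line bundle. This identifies $K_0^{\rm def}(\Gamma)$. Sequence (1) now gives
$$\pi_0\mathcal M=\operatorname{Tors}H^2,\qquad\pi_1\mathcal M=H^1,\qquad\pi_2\mathcal M=H^2/\operatorname{Tors},$$
and $\pi_i\mathcal M=0$ for $i>2$. These are the homotopy groups of $\operatorname{Hom}(\Gamma,S^1)\times(\mathbb{CP}^\infty)^{b_2(\Gamma)}$. Both spaces are weakly equivalent to products of Eilenberg–MacLane spaces, so they are weakly equivalent to each other.

Now suppose only that $\Gamma$ is torsion-free and has a finite-index subgroup $H$ with a free hierarchy. Restriction to $H$ followed by induction is multiplication by $\mathbb C[\Gamma/H]$. By Proposition 4.2, this class is a unit in $K_0^{\rm def}(\Gamma)\otimes\mathbb Q$. So $K_*^{\rm def}(\Gamma)\otimes\mathbb Q$ is a $\mathbb Q[\beta]$-module retract of $K_*^{\rm def}(H)\otimes\mathbb Q$.

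Thus $\beta$ is rationally bijective on positive degrees and rationally injective on degree zero. By Theorem A, the same holds for $\alpha$. Serre's theorem gives $\operatorname{cd}\Gamma\le2$, so the computation above applies after tensoring with $\mathbb Q$. ∎

## 8. Bott torsion in dimension three

The kernel in Theorem A can be large.

**Proposition 8.1.** *If $M$ is a closed orientable hyperbolic 3-manifold, then the kernel of $\alpha_0:K_0^{\rm def}(\pi_1M)\to K^0(M)$ is not finitely generated.*

*Proof.* Fix a spin structure. Let $\xi(\rho)\in\mathbb R/\mathbb Z$ be the reduced eta invariant of the Dirac operator twisted by $\rho$. A smooth path of flat connections has curvature $dt\wedge\dot A$ on $M\times[0,1]$, and this form has square zero. By the index theorem [APS], $\xi$ is constant along the path. Components of a real algebraic set are connected by piecewise smooth paths, so $\xi$ defines a homomorphism $K_0^{\rm def}(\pi_1M)\to\mathbb R/\mathbb Z$.

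Let $\ell$ be an odd prime, let $\chi$ be the standard character of $\mathbb Z/\ell$, and put $x=\chi+\bar\chi-2$. The invariant $\xi(x)$ defines a homomorphism on
$$\Omega_3^{\rm spin}(B\mathbb Z/\ell)\cong H_3(\mathbb Z/\ell;\mathbb Z)\cong\mathbb Z/\ell.$$
By the fixed-point formula in [APS, II], its value on the lens space $L(\ell,1)$ is
$$\pm\frac1\ell\sum_{\lambda^\ell=1,\ \lambda\ne1}\frac{\lambda+\lambda^{-1}-2}{(\lambda^{1/2}-\lambda^{-1/2})^2}=\pm\frac{\ell-1}{\ell}.$$

By Sun's virtual domination theorem [Su], some finite cover $M'\to M$ admits a map of degree two to $L(\ell,1)$. Pull $x$ back to $\pi_1M'$ and induce it to $\pi_1M$. Induction preserves $\xi$, so the resulting class has eta invariant of order $\ell$.

The image of $\xi$ therefore has elements of every odd prime order. Hence $K_0^{\rm def}(\pi_1M)$ is not finitely generated, whereas $K^0(M)$ is. ∎

## References

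[A] I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).

[APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry I, II*, Math. Proc. Cambridge Philos. Soc. 77, 78 (1975).

[B+] T. Bachmann, E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, *On the infinite loop spaces of algebraic cobordism and the motivic sphere*, Épijournal Géom. Algébrique 5 (2021).

[BHW] N. Bergeron, F. Haglund, D. Wise, *Hyperplane sections in arithmetic hyperbolic manifolds*, J. London Math. Soc. 83 (2011).

[Bl] B. Blackadar, *K-theory for operator algebras*, 2nd ed., Cambridge, 1998.

[BR] T. Baird, D. Ramras, *Smoothing maps into algebraic sets and spaces of flat connections*, arXiv:1206.3341.

[Bu] U. Bunke, *Group completion of representation spaces and E-theory*, arXiv:2611.41291.

[C] J. Cuntz, *The K-groups for free products of C\*-algebras*, Proc. Sympos. Pure Math. 38 (1982).

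[FW] E. Friedlander, M. Walker, *Semi-topological K-theory*, Handbook of K-theory, Springer, 2005.

[GGN] D. Gepner, M. Groth, T. Nikolaus, *Universality of multiplicative infinite loop space machines*, Algebr. Geom. Topol. 15 (2015).

[HrW] G. C. Hruska, D. Wise, *Packing subgroups in relatively hyperbolic groups*, Geom. Topol. 13 (2009).

[HW] F. Haglund, D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).

[L1] T. Lawson, *The product formula in unitary deformation K-theory*, arXiv:math/0503468.

[L2] T. Lawson, *The Bott cofiber sequence in deformation K-theory and simultaneous similarity in U(n)*, Math. Proc. Cambridge Philos. Soc. 146 (2009).

[Li] M. Linton, *One-relator hierarchies*, arXiv:2202.11324.

[M] A. Minasyan, *Separable subsets of GFERF negatively curved groups*, J. Algebra 304 (2006).

[R1] D. Ramras, *Excision for deformation K-theory of free products*, arXiv:math/0703463.

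[R2] D. Ramras, *Yang–Mills theory over surfaces and the Atiyah–Segal theorem*, arXiv:0710.0681.

[R3] D. Ramras, *The stable moduli space of flat connections over a surface*, arXiv:0810.1784.

[R4] D. Ramras, *Periodicity in the stable representation theory of crystallographic groups*, arXiv:1007.0406.

[R5] D. Ramras, *The topological Atiyah–Segal map*, arXiv:1607.06430.

[Sc] K. Schreve, *The strong Atiyah conjecture for virtually cocompact special groups*, arXiv:1305.1071.

[Se] J.-P. Serre, *Galois cohomology*, Springer, 1997.

[Sel] Z. Sela, *Diophantine geometry over groups I*, Publ. Math. IHÉS 93 (2001).

[Sh] S. Shepherd, *Imitator homomorphisms for special cube complexes*, arXiv:2107.10925.

[Su] H. Sun, *Virtual domination of 3-manifolds*, Geom. Topol. 19 (2015).

[T] R. Thomason, *Algebraic K-theory and étale cohomology*, Ann. Sci. École Norm. Sup. 18 (1985).

[W1] D. Wise, *Cubulating small cancellation groups*, Geom. Funct. Anal. 14 (2004).

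[W2] D. Wise, *The structure of groups with a quasiconvex hierarchy*, Ann. of Math. Studies 209, Princeton, 2021.

[Wil] R. Willett, *An Atiyah–Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps*, arXiv:2610.24252.
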